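\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Kerzman--Stein Operator on an Ellipse]{Spectrum of the Kerzman--Stein Operator\\ on an Arbitrary Ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 45E05, 30C40; Secondary 33C45, 11F11}
\keywords{Cauchy singular integral, Kerzman--Stein operator, ellipse, Meixner--Pollaczek polynomials, quasimodular forms}

\begin{abstract}
We determine the spectrum of the Kerzman--Stein operator on an ellipse of any eccentricity in terms of the zeros of an explicit entire function, and prove that all these zeros are simple. We also find a complete asymptotic expansion of the eigenvalues of large index and the limiting behavior of each eigenvalue for thin ellipses. As a consequence, the norm of the Cauchy singular integral increases with the eccentricity from $1$ to $1+\sqrt2$.
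\end{abstract}

\maketitle

\section{Introduction}

The Cauchy integral of a function $f$ on a smooth Jordan curve $\Gamma$ has the interior boundary values
\begin{equation}
Cf(z)=\frac12f(z)+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\Gamma\frac{f(\zeta)}{\zeta-z}\,d\zeta .
\end{equation}
The operator $C$ projects $L^2(\Gamma,|dz|)$ onto the Hardy space, and
\begin{equation}
S=2C-I,\qquad A=C-C^*
\end{equation}
are the Cauchy singular integral and the Kerzman--Stein operator. The latter is compact, it vanishes only for a circle, and it gives the Szeg\H o projection in the form $C(I+A)^{-1}$; see \cite{KS} and \cite{Bell}. Kerzman \cite{Ke} posed the problem of relating the spectrum of $A$ to the geometry of $\Gamma$. This spectrum is known for model domains with a continuous group of symmetries \cite{Bo1}. The natural next case is an ellipse with semiaxes $a>b>0$, for which we put
\begin{equation}
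q=\frac{a-b}{a+b},\qquad 0<q<1 .
\end{equation}

Bolt \cite{Bo2} showed that the eigenvalues of $A$ on an ellipse can be listed as $\pm i\lambda_n$, each taken twice, with $\lambda_1\ge\lambda_2\ge\dots\ge0$, and he found their leading terms as $q\to0$. Dostani\'c \cite{Do} gave a relation between the spectrum and the eccentricity. Knowing $\lambda_1$ is equivalent to knowing $\|S\|$, which was already studied by Pokorn\'y \cite{Po}. The upper bound of Feldman, Krupnik, and Spitkovsky \cite{FKS} amounts to $\lambda_1\le q$. Lower bounds that are sharp as $q\to0$ are due to Bolt \cite{Bo3} and to Barrett and Edholm \cite{BE}; the last paper also reviews the problem. As far as we know, the spectrum for a fixed $q$ and its behavior as $q\to1$ have remained undetermined.

Here we treat all $0<q<1$. We shall show that the numbers $\lambda_n^{-2}$ are the zeros of a power series with explicit coefficients, and that
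\begin{equation}\label{main1}
\lambda_1>\lambda_2>\lambda_3>\dots>0,
\end{equation}
so that no two of the $\lambda_n$ meet at any eccentricity. Each $\lambda_n$ increases with $q$ from $0$ to $1$. For a fixed ellipse and $n\to\infty$,
\begin{equation}\label{main2}
\lambda_n=\beta_n\,q^{2n-1}\left(1-\frac{21L_1(q^2)-24L_1(q^4)}{32\,n^3}+O(n^{-4})\right),
\end{equation}
where
\begin{equation}\label{beta}
\beta_n=\frac12\left(\frac{\Gamma(2n-\frac12)\,\Gamma(n)}{\Gamma(2n-1)\,\Gamma(n+\frac12)}\right)^2,
\qquad L_k(q)=\sum_{m=1}^\infty\frac{m^kq^m}{1-q^m},
\end{equation}
and this expansion continues to all orders. For a fixed $n$ and $b/a\to0$,
\begin{equation}\label{main3}
\lambda_n=1-\frac{2b}{\pi a}\log\frac ab+O\left(\frac ba\sqrt{\log\frac ab}\,\right).
\end{equation}

The proof of \eqref{main1} has an elementary model. If $u$ is real, $u''+\omega^2u=0$, and $u(0)=u(1)=0$, then integration of the derivative of $x(u'^2+\omega^2u^2)$ gives
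\begin{equation}\label{model}
u'(1)^2=\int_0^1\left(u'^2+\omega^2u^2\right)dx .
\end{equation}
So one linear functional, $u'(1)$, is nonzero on every eigenfunction, and the eigenvalues must be simple. Identities of this Rellich--Pohozaev type serve the same purpose for the fractional Laplacian on an interval \cite{FGMP}. We shall find an analog of \eqref{model} in which a difference operator with imaginary shifts replaces the derivative and a residue replaces the boundary value.

The plan of the paper is the following. In Sections 2 and 3 we compute the matrix of $A$ and express it through Meixner--Pollaczek polynomials. Section 4 contains the integral identities which lead, in Section 5, to \eqref{main1}. The characteristic function is found in Section 6. We expand its coefficients in Section 7 and its zeros in Section 8, which gives \eqref{main2}. Formula \eqref{main3} is proved in Section 9, and in Section 10 we return to the norms of $C$ and $S$.

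\section{Matrix Form of the Cauchy Operator}

After a similarity transformation, the ellipse is the image of the unit circle under $\Phi(z)=z+q/z$. The map $f\mapsto f(\Phi(z))\,\Phi'(z)^{1/2}$, with the principal branch of $(1-q/z^2)^{1/2}$, is unitary from $L^2(\Gamma)$ onto $L^2$ of the circle. It carries $C$ to $\Pi+R$, where $\Pi$ is the orthogonal projection onto the closed span of $1,z,z^2,\dots$, and
\begin{equation}\label{R}
Ru(z)=\frac1{2\pi i}\int_{|\zeta|=1}
\left(\frac{\Phi'(z)^{1/2}\Phi'(\zeta)^{1/2}}{\Phi(\zeta)-\Phi(z)}-\frac1{\zeta-z}\right)u(\zeta)\,d\zeta .
\end{equation}
Introduce the function
\begin{equation}\label{G}
G(s,t)=\frac1{s+t}\left(\frac{(1+s^2)^{1/2}(1+t^2)^{1/2}}{1-st}-1\right)
=\sum_{m,n=0}^\infty h_{mn}\,s^mt^n,
\end{equation}
which is holomorphic for $|s|,|t|<1$. The matrix $(h_{mn})$ is real and symmetric, and $h_{mn}=0$ when $m+n$ is even.

Since $\Phi(\zeta)-\Phi(z)=(\zeta-z)(1-q/(z\zeta))$, the kernel in \eqref{R} equals
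\[
\frac{iq^{1/2}}{z\zeta}\ G\left(\frac{iq^{1/2}}z,\,-\frac{iq^{1/2}}\zeta\right).
\]
Hence $R$ annihilates the negative powers of $z$, and
\[
R\,(iz)^n=\sum_{m=0}^\infty q^{(m+n+1)/2}\,h_{mn}\,(i/z)^{m+1},\qquad n\ge0 .
\]
In the basis formed by $(iz)^n$ and $(i/z)^{m+1}$ we therefore have
\begin{equation}\label{block}
C=\begin{pmatrix}I&0\\T&0\end{pmatrix},\qquad
A=\begin{pmatrix}0&-T\\T&0\end{pmatrix},\qquad
T_{mn}=q^{(m+n+1)/2}\,h_{mn}.
\end{equation}
Conjugation by the diagonal matrix $(-1)^n$ changes $T$ to $-T$. Thus the spectrum of $T$ is symmetric, and $A$ is unitarily equivalent to $iT\oplus iT$. From now on $\lambda_1\ge\lambda_2\ge\dots$ are the positive eigenvalues of $T$, repeated according to multiplicity.

\section{Relation With Meixner--Pollaczek Polynomials}

Let the polynomials $p_n$ be defined by $p_0=1$ and
\begin{equation}\label{rec}
xp_n(x)=(n+1)p_{n+1}(x)+np_{n-1}(x).
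\end{equation}
These are the Meixner--Pollaczek polynomials $P_n^{(1/2)}(x/2;\pi/2)$; see \cite[Section 9.7]{KLS}. They have the generating function
\begin{equation}\label{gen}
\sum_{n=0}^\infty p_n(x)\,t^n=(1+t^2)^{-1/2}\,e^{x\arctan t},\qquad |t|<1,
\end{equation}
and they are orthonormal for the inner product
\begin{equation}
(f,g)=\int f\,\overline g\,w\,dx,\qquad w(x)=\frac1{2\cosh(\pi x/2)} .
\end{equation}
Integrals without limits are taken over the real line. The polynomials are complete because $w$ decays exponentially. They also satisfy the difference equation $Dp_n=\mu_np_n$, where
\begin{equation}\label{D}
Df(x)=\frac{1-ix}4f(x+2i)+\frac{1+ix}4f(x-2i),\qquad \mu_n=n+\frac12 .
\end{equation}
We identify $\ell^2$ with $L^2(w)$ by means of this basis, and denote by $N$ the self-adjoint operator with $Np_n=\mu_np_n$.

Put
\begin{equation}
\tau(x)=\tanh\frac{\pi x}4,\qquad
\rho(x)=\tau(x)w(x)=\frac1{2\sinh(\pi x/2)}-\frac1{\sinh\pi x}.
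\end{equation}
For $|\theta|<\pi/2$ the classical integral $\int(\sinh\theta x/\sinh cx)\,dx=(\pi/c)\tan(\pi\theta/(2c))$ gives
\[
\int e^{\theta x}\rho(x)\,dx=\tan\theta-\tan\frac\theta2
=\frac1{\sin\theta}\left(\frac1{\cos\theta}-1\right).
\]
Take $\theta=\arctan s+\arctan t$. Then $\sin\theta$ and $\cos\theta$ are equal to $s+t$ and $1-st$, respectively, divided by $(1+s^2)^{1/2}(1+t^2)^{1/2}$. Comparison of \eqref{gen} with \eqref{G} shows that
\begin{equation}\label{hmn}
h_{mn}=\int p_m(x)\,p_n(x)\,\rho(x)\,dx .
\end{equation}
In other words,
\begin{equation}\label{T}
T=q^{N/2}Hq^{N/2},
\end{equation}
where $H$ is multiplication by $\tau$. The operator $H$ is an injective contraction. So $T$ is injective and of trace class, and there are infinitely many $\lambda_n$.

\section{Some Integral Identities}

Let $\mathcal E$ be the class of entire functions $f$ that are real on the real axis and, in every horizontal strip, satisfy $f(x)=O(e^{\kappa|x|})$ with some $\kappa<\pi/4$. This class is preserved by $D$ and by multiplication by $x$. Since $|\mathrm{Re}\arctan t|<\pi/4$ for $|t|<1$, Cauchy's estimate applied to \eqref{gen} shows that $\mathcal E$ contains every series $\sum f_np_n$ whose coefficients are real and decay geometrically.

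Let $f,g\in\mathcal E$, and let $\chi=1$ or $\chi=\tau$. The function $(1-ix)w(x)$ is regular for $-1\le\mathrm{Im}\,x\le0$, and $(1+ix)w(x)$ is regular for $0\le\mathrm{Im}\,x\le1$. We may therefore move the line of integration down by $i$ in the first term of \eqref{D}, and up by $i$ in the second. The result is
\begin{align}\label{green}
\int(Df)\,g\,\chi\,w\,dx
=\frac14\int&\bigl[f(x+i)g(x-i)\chi(x-i)\\
&+f(x-i)g(x+i)\chi(x+i)\bigr]\frac{x\,dx}{2\sinh(\pi x/2)} .\notag
\end{align}
When $\chi=1$ the right side is symmetric in $f$ and $g$, so $(Df,p_n)=\mu_n(f,p_n)$. Thus $\mathcal E$ lies in the domain of $N$, we have $N=D$ on $\mathcal E$, and
\begin{equation}\label{Nform}
(Nf,f)=\frac12\int|f(x+i)|^2\,\frac{x\,dx}{2\sinh(\pi x/2)} .
\end{equation}
Now take $\chi=\tau$, apply \eqref{green} to the pairs $xf,\,f$ and $f,\,xf$, and add. In view of $\tau(x+i)+\tau(x-i)=2\tanh(\pi x/2)$, we obtain
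\begin{equation}\label{pos}
\bigl(N(xf)+xNf,\ Hf\bigr)=\int x^2\,|f(x+i)|^2\,w(x)\,dx .
\end{equation}

Our next identity comes from the method which Bustoz and Suslov \cite[Section 3]{BS} used for the Askey--Wilson operator: one integrates a difference Wronskian against a periodic weight and picks up the residues at the poles of the weight. The weight $\rho$ has period $4i$, which is the step of the operator
\begin{align*}
16D^2f(x)={}&(1-ix)(3-ix)f(x+4i)+(2x^2-2)f(x)\\
&+(1+ix)(3+ix)f(x-4i).
\end{align*}
Put
\begin{gather*}
W(y)=f(y+2i)g(y-2i)-f(y-2i)g(y+2i),\\
\Psi(y)=(1+y^2)\,W(y)\,\rho(y+2i)=-(1+y^2)\,W(y)\,\frac{\coth(\pi y/4)}{2\cosh(\pi y/2)} .
\end{gather*}
Because $(1\mp ix)(3\mp ix)=-1-(x\pm2i)^2$, we have
\[
16\,\bigl(gD^2f-fD^2g\bigr)(x)\,\rho(x)=\Psi(x-2i)-\Psi(x+2i).
\]
The function $\Psi$ decays exponentially in the strip $|\mathrm{Im}\,y|\le2$. The zeros of the denominator at $y=\pm i$ are cancelled by $1+y^2$, so the only possible pole in the strip is $y=0$, with residue $-2W(0)/\pi$. The integral of the right side is thus $-4iW(0)$, and
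\begin{equation}\label{lag}
(N^2f,Hg)-(Hf,N^2g)=\frac12\,\mathrm{Im}\left(f(2i)\,\overline{g(2i)}\right).
\end{equation}
For the pair $xf,\,f$ this becomes
\begin{equation}\label{res}
\bigl(N^2(xf)-xN^2f,\ Hf\bigr)=|f(2i)|^2 .
\end{equation}

\section{Multiplicity and Monotonicity of Eigenvalues}

Let $\psi$ be a real eigenvector of $T$ with eigenvalue $\lambda$, and let $f=q^{N/2}\psi=\sum f_np_n$. By \eqref{T},
\begin{equation}\label{eig}
(Hf,p_n)=\lambda\,q^{-n-1/2}f_n .
\end{equation}
Since $\lambda\ne0$, it follows that $f_n=O(q^n)$, and so $f\in\mathcal E$. The analog of \eqref{model} reads as follows.

\begin{lemma}
For every such $f$,
\begin{equation}\label{rellich}
|f(2i)|^2=\frac{1-q}{1+q}\int x^2\,|f(x+i)|^2\,w(x)\,dx .
\end{equation}
In particular, $f(2i)\ne0$.
\end{lemma}

\begin{proof}
The recurrence relation \eqref{rec} gives
\begin{align*}
N(xp_n)+xNp_n&=2(n+1)^2p_{n+1}+2n^2p_{n-1},\\
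N^2(xp_n)-xN^2p_n&=2(n+1)^2p_{n+1}-2n^2p_{n-1}.
\end{align*}
By \eqref{eig} and Parseval's formula, the left sides of \eqref{pos} and \eqref{res} are equal to $2\lambda(1+q)\Sigma$ and $2\lambda(1-q)\Sigma$, respectively, where
\[
\Sigma=\sum_{n=0}^\infty(n+1)^2\,q^{-n-3/2}\,f_nf_{n+1}
\]
converges absolutely. Elimination of $\Sigma$ gives \eqref{rellich}. The integral there is positive because $f$ is a nonzero entire function.
\end{proof}

\begin{theorem}\label{simple}
For $0<q<1$ all eigenvalues of $T$ are simple, that is, \eqref{main1} holds. The Kerzman--Stein operator of a noncircular ellipse is injective, and each of its eigenspaces has dimension exactly two.
\end{theorem}

\begin{proof}
The matrix $T$ is real, so it is enough to consider real eigenvectors. Suppose that two independent ones belong to the same $\lambda$, and let $f$ and $g$ be the corresponding functions in $\mathcal E$. By \eqref{eig}, both terms on the left of \eqref{lag} are equal to $\lambda\sum\mu_n^2q^{-\mu_n}f_ng_n$. Therefore the complex numbers $f(2i)$ and $g(2i)$ are linearly dependent over the reals. Some nontrivial real combination of $f$ and $g$ then vanishes at $2i$, which contradicts the lemma. The statement about $A$ follows from its equivalence to $iT\oplus iT$.
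\end{proof}

\begin{theorem}\label{mono}
For every $n$, the function $\lambda_n(q)/q$ is real analytic and strictly increasing on $0<q<1$.
\end{theorem}

\begin{proof}
The operator \eqref{T} is analytic in $q$ in the operator norm, and its eigenvalues are simple. So they are analytic, and
\[
q\,\frac{d\lambda_n}{dq}=\lambda_n\,(N\psi,\psi)
\]
for the normalized real eigenvector $\psi$. This vector is orthogonal to $\psi(-x)$, which belongs to $-\lambda_n$. Its even and odd parts thus have equal norms, and $(N\psi,\psi)\ge(\mu_0+\mu_1)/2=1$. Equality would make $f$ a polynomial, and then $\tau f$ would be a polynomial by \eqref{eig}, which is impossible.
\end{proof}

\section{Characteristic Function}

At $x=2i$ the generating function \eqref{gen} equals $(1-t^2+2it)(1+t^2)^{-3/2}$. Hence
\[
p_{2j}(2i)=(-1)^jc_{2j},\qquad p_{2j+1}(2i)=2i\,(-1)^jc_{2j+1},
\]
where
\begin{equation}\label{c}
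c_{2j}=(4j+1)\frac{(1/2)_j}{j!},\qquad c_{2j+1}=(2j+1)\frac{(1/2)_j}{j!},
\end{equation}
and $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$. Substituting $f=p_{2j+1}$ and $g=p_{2k}$ in \eqref{lag}, we evaluate the integrals \eqref{hmn}:
\begin{equation}\label{cauchy}
h_{2j+1,2k}=(-1)^{j+k}\,\frac{c_{2j+1}\,c_{2k}}{\mu_{2j+1}^2-\mu_{2k}^2}.
\end{equation}

Let $\mathcal X_n$ be the family of sets consisting of $n$ odd and $n$ even nonnegative integers. A set $X\in\mathcal X_n$ selects $n$ odd rows and $n$ even columns of $H$. By Cauchy's determinant formula, the absolute value of the corresponding minor is
\begin{equation}\label{dX}
d(X)=\prod_{m\in X}c_m\prod_{\substack{l,m\in X\\ l<m}}\bigl((m-l)(m+l+1)\bigr)^{(-1)^{l+m}} .
\end{equation}
Since $H$ is a contraction,
\begin{equation}\label{dle}
d(X)\le1 .
\end{equation}
Denote by $T_1$ the block of $T$ with odd rows and even columns. Its singular values are the $\lambda_n$. The $n$th elementary symmetric function of $\lambda_1^2,\lambda_2^2,\dots$ is therefore the sum of the squares of all minors of $T_1$ of order $n$, namely,
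\begin{equation}\label{en}
e_n=\sum_{X\in\mathcal X_n}d(X)^2\prod_{m\in X}q^{m+1/2},\qquad e_0=1 .
\end{equation}
Together with Theorem \ref{simple}, this gives our description of the spectrum.

\begin{theorem}\label{char}
Let $e_n$ be defined by \eqref{c}, \eqref{dX}, and \eqref{en}. Then
\begin{equation}\label{F}
F(z)=\sum_{n=0}^\infty e_n\,(-z)^n=\prod_{n=1}^\infty\left(1-\lambda_n^2z\right)
\end{equation}
is an entire function whose zeros $z_1<z_2<\dots$ are positive and simple. The eigenvalues of the Kerzman--Stein operator are $\pm iz_n^{-1/2}$.
\end{theorem}

The lowest power of $q$ in \eqref{en} is $q^{2n^2}$. It comes from the set $X_n=\{0,1,\dots,2n-1\}$, and all other exponents are larger by at least two. Write $d_n=d(X_n)$. From \eqref{dX},
\begin{align*}
\frac{d_{l+1}}{d_l}
&=\frac{c_{2l}\,c_{2l+1}}{4l+2}\prod_{k=0}^{l-1}
\frac{(l-k)^2\,(l+k+\frac12)(l+k+\frac32)}{(l-k-\frac12)(l-k+\frac12)\,(l+k+1)^2}\\
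&=\frac{4l+1}{4l+2}\ \frac{(l+\frac12)_l\,(l+\frac32)_l}{(l+1)_l^2}
=\frac12\left(\frac{(l+\frac32)_l}{(l+1)_l}\right)^2 .
\end{align*}
Thus $d_n=\beta_1\beta_2\cdots\beta_n$ with $\beta_n$ as in \eqref{beta}. By Stirling's series, $\log\beta_n$ has a complete asymptotic expansion in powers of $1/n$, and
\begin{equation}\label{betaas}
\log\beta_n=-\frac3{8n}+O(n^{-2}),\qquad d_n^{-2}=O(n^{3/4}).
\end{equation}

\begin{remark}\label{small}
The product $\lambda_1\cdots\lambda_n$ is the norm of the $n$th exterior power of $T_1$, so its square lies between $d_n^2q^{2n^2}$ and $e_n$. Hence $\lambda_n=\beta_nq^{2n-1}(1+O(q^2))$ as $q\to0$, where $\beta_1=1/2$, $\beta_2=25/32$, $\beta_3=441/512$. This is the case of small eccentricity, first treated in \cite{Bo2}.
\end{remark}

\section{Asymptotics of the Coefficients}

In this section and the next, $q$ is fixed. We use the notation $(\alpha;q)_\infty=\prod_{k\ge0}(1-\alpha q^k)$.

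Write the elements of $X\in\mathcal X_n$ as $m_j=\nu_j-j+2n$, where $1\le j\le2n$ and $\nu$ is a partition with at most $2n$ parts. The partitions that occur in this way are called balanced; this property does not depend on $n$ once $2n$ is at least the number of parts. The exponent of $q$ in \eqref{en} is $2n^2+|\nu|$. Formula \eqref{dX} splits as
\begin{equation}\label{split}
d(X)^2=\varpi(\nu)\,V(X),
\end{equation}
where
\begin{gather}
\varpi(\nu)=\Biggl(2^n\prod_{m\in X}\frac{m!}{2^m\lfloor m/2\rfloor!^2}
\prod_{\substack{l,m\in X\\l<m}}(m-l)^{(-1)^{l+m}}\Biggr)^2,\label{pillow}\\
V(X)=\prod_{m\in X}\mu_m^{(-1)^m}\prod_{l,m\in X}(\mu_l+\mu_m)^{(-1)^{l+m}} .\label{V}
\end{gather}
The last product runs over all ordered pairs, including $l=m$.

The factor \eqref{pillow} is the pillowcase weight of Eskin and Okounkov \cite[Theorem 4 and Proposition 2]{EO}. We recall what is needed from their paper. The weight does not depend on $n$, it satisfies $\varpi(\nu)\le\varpi(\emptyset)=1$, and $\sum\varpi(\nu)q^{|\nu|}=(q^2;q^2)_\infty^{-1/2}$, the sum being over balanced partitions. Put
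\begin{gather*}
P_k(\nu)=\sum_{j\ge1}\left[(-1)^{\nu_j-j}\left(\nu_j-j+\tfrac12\right)^k-(-1)^j\left(\tfrac12-j\right)^k\right],\\
\langle Q\rangle=(q^2;q^2)_\infty^{1/2}\sum_\nu\varpi(\nu)\,Q(\nu)\,q^{|\nu|}.
\end{gather*}
Up to a sign and an additive constant, $P_k$ is the function $\bar{\mathbf p}_k$ of \cite{EO}. Conjugation of $\nu$ preserves $\varpi$ and multiplies $P_k$ by $(-1)^k$. Finally, give $P_k$ the weight $k$ and $L_k$ the weight $k+1$. By \cite[Theorem 3]{EO}, if $Q$ is a polynomial in $P_1,P_2,\dots$ of weight at most $r$, then $\langle Q\rangle$ is a polynomial of weight at most $r$ in $L_1(q^2)$, $L_1(q^4)$, and $L_3(q^4)$.

\begin{lemma}\label{Zlemma}
Define $Z_n$ by $e_n=d_n^2\,q^{2n^2}Z_n$. As $n\to\infty$, the sequence $(q^2;q^2)_\infty^{1/2}Z_n$ has a complete asymptotic expansion in powers of $n^{-2}$, whose coefficients are polynomials in $L_1(q^2)$, $L_1(q^4)$, and $L_3(q^4)$. It begins with
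\begin{equation}\label{Zn}
(q^2;q^2)_\infty^{1/2}\,Z_n=1+\frac{21L_1(q^2)}{32\,n^2}+O(n^{-4}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{split},
\begin{equation}\label{Zsum}
Z_n=\sum_{X\in\mathcal X_n}\varpi(\nu)\,q^{|\nu|}\,\frac{V(X)}{V(X_n)} .
\end{equation}
Each term is $O(n^{3/4}q^{|\nu|})$ by \eqref{dle} and \eqref{betaas}, and the number of partitions of a given size grows subexponentially. So the terms with $|\nu|>\log^2n$ contribute less than any power of $1/n$. For large $n$, every balanced $\nu$ with $|\nu|\le\log^2n$ occurs in \eqref{Zsum}.

Let $E_X(t)=\sum_{m\in X}(-1)^me^{-\mu_mt}$. Since $E_X(0)=0$, Frullani's integral turns \eqref{V} into
\[
\log V(X)=-\int_0^\infty\left(E_X(t)+E_X(t)^2\right)\frac{dt}t .
\]
Here
\[
E_X(t)=\frac{1-e^{-2nt}}{2\cosh(t/2)}+e^{-2nt}\delta(t),\qquad
\delta(t)=\sum_{k=1}^\infty P_k(\nu)\,\frac{(-t)^k}{k!}.
\]
With $\eta=1/(2n)$ and $t=\eta s$ we get $V(X)/V(X_n)=e^{\Lambda(\eta)}$, where
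\begin{equation}\label{Lambda}
\Lambda(\eta)=-\int_0^\infty e^{-s}\delta(\eta s)
\left(1+\frac{1-e^{-s}}{\cosh(\eta s/2)}+e^{-s}\delta(\eta s)\right)\frac{ds}s .
\end{equation}
Suppose $\nu\ne\emptyset$. The function $\delta$ is a sum of at most $2|\nu|$ terms $\pm e^{\xi t}$ with $|\xi|\le|\nu|$. Therefore $\Lambda$ is smooth for real $|\eta|\le1/(2|\nu|)$, it vanishes at $0$, and its $k$th derivative is $O(|\nu|^{k+2})$ there for each $k\ge1$. For $|\nu|\le\log^2n$ and any fixed $M$, Taylor's formula now gives
\[
e^{\Lambda(\eta)}=\sum_{k<M}Q_k(\nu)\,\eta^k+O\left(|\nu|^{3M}\eta^M\right),
\]
where the $Q_k$ are polynomials in the $P_j$. We insert this in \eqref{Zsum} and extend the sums to all balanced partitions, again with an error smaller than any power of $1/n$. This yields
\[
(q^2;q^2)_\infty^{1/2}\,Z_n=\sum_{k<M}\langle Q_k\rangle\,(2n)^{-k}+O(n^{-M}).
\]
Conjugation of $\nu$ replaces $\eta$ by $-\eta$ in \eqref{Lambda}, so $\langle Q_k\rangle=0$ for odd $k$.

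It remains to find $\langle Q_2\rangle$. From \eqref{Lambda},
\[
\Lambda(\eta)=\tfrac32P_1\,\eta-\left(\tfrac78P_2+\tfrac14P_1^2\right)\eta^2+\dots,
\qquad Q_2=\tfrac78\left(P_1^2-P_2\right).
\]
The average $\langle P_1^2-P_2\rangle$ has weight at most two, so it is a linear combination of $1$, $L_1(q^2)$, and $L_1(q^4)$. It is therefore fixed by the partitions with $|\nu|\le4$. Up to conjugation, the nonempty ones are these:
\[
\begin{array}{c|cccc}
\nu&(2)&(4)&(3,1)&(2,2)\\ \hline
\varpi&1/4&9/64&1/64&9/16\\
P_1&-2&-4&4&0\\
P_2&-2&-12&4&-4
\end{array}
\]
Only the last is self-conjugate. Hence
\[
\langle P_1^2-P_2\rangle=\frac{3q^2+\frac{21}2q^4+\dots}{1+\frac12q^2+\dots}=3q^2+9q^4+\dots=3L_1(q^2),
\]
which gives \eqref{Zn}.
\end{proof}

\section{Eigenvalues of Large Index}

We now compare $F$, near its $n$th zero, with a theta function.

\begin{theorem}
For every $0<q<1$ the ratio $\lambda_n/(\beta_nq^{2n-1})$ has a complete asymptotic expansion in powers of $1/n$, which begins as in \eqref{main2}. Its coefficients are polynomials in $L_1(q^2)$ and $L_1(q^4),L_3(q^4),L_5(q^4),\dots$. In particular,
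\begin{equation}
\lim_{n\to\infty}\lambda_n\left(\frac{a+b}{a-b}\right)^{2n-1}=1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $u_m=\log(d_m^2Z_m)$ and
\[
\gamma_m=u_m-u_{m-1}=2\log\beta_m+\log(Z_m/Z_{m-1}).
\]
By \eqref{betaas} and Lemma \ref{Zlemma}, $\gamma_m$ has a complete expansion in powers of $1/m$ with leading term $-3/(4m)$. Substitute $z=(e_{n-1}/e_n)\exp v$ in \eqref{F}. Then
\begin{equation}\label{Thn}
\frac{F(z)}{e_n(-z)^n}=\Theta_n(v)=\sum_{k=-n}^\infty(-1)^kq^{2k(k+1)}\exp\bigl(kv+s_n(k)\bigr),
\end{equation}
where $s_n(k)=u_{n+k}-u_n-k\gamma_n$. We have $s_n(k)=O(|k|)$ uniformly in $n$, and $s_n(k)\to0$ for each $k$. So $\Theta_n$ converges locally uniformly to
\begin{align}\label{Th}
\Theta(v)&=\sum_{k=-\infty}^\infty(-1)^kq^{2k(k+1)}e^{kv}\\
&=(q^4;q^4)_\infty\,(q^4e^v;q^4)_\infty\,(e^{-v};q^4)_\infty ,\notag
\end{align}
by Jacobi's triple product identity \cite{GR}.

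The product shows that $\Theta(v)>0$ on the circle $|e^v|=q^{-2}$ and that $e^v\Theta(v)<0$ on the circle $|e^v|=q^2$. By the argument principle, for large $n$ the function $F$ has exactly $n$ zeros inside the first of the corresponding circles in the $z$-plane, and exactly $n-1$ inside the second. The single zero between them is thus $\lambda_n^{-2}$. Let $v_n$ be the real value of $v$ at this zero. Hurwitz's theorem gives $v_n\to0$, and
\begin{equation}\label{lamv}
\lambda_n^2=\beta_n^2\,q^{4n-2}\,\frac{Z_n}{Z_{n-1}}\,\exp(-v_n).
\end{equation}

For bounded $v$, the terms of \eqref{Thn} with $|k|>\log n$ contribute less than any power of $1/n$. For the other terms we use
\[
s_n(k)=\sum_{j=1}^k(\gamma_{n+j}-\gamma_n),
\]
where $\sum_{j=1}^k$ means $-\sum_{j=k+1}^0$ if $k<0$. Replace $\gamma_m$ by a sufficiently long partial sum $\gamma(m)$ of its expansion and apply Taylor's formula. This expands $s_n(k)$ to any order in $1/n$, with coefficients that are polynomials in $k$ and with a remainder of polynomial growth in $k$. In particular,
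\begin{equation}\label{sn}
s_n(k)=\frac{k(k+1)}2\,\gamma'(n)+\frac{k(k+1)(2k+1)}{12}\,\gamma''(n)+O\left(\frac{k^4}{n^4}\right).
\end{equation}
It follows that $\Theta_n(v)$ has a complete expansion in $1/n$, uniformly for $v$ near $0$, whose coefficients are finite linear combinations of derivatives of $\Theta$. Also $\Theta_n=\Theta+O(n^{-2})$. Since $\Theta(0)=0$ and $\Theta'(0)=(q^4;q^4)_\infty^3\ne0$, the equation $\Theta_n(v_n)=0$ determines a complete expansion of $v_n$ term by term. Its coefficients are polynomials in those of $\gamma_m$ and in the Taylor coefficients of
\[
\frac{\Theta(v)}{\Theta'(0)}=(1-e^{-v})\exp\Biggl(-2\sum_{j=1}^\infty L_{2j-1}(q^4)\frac{v^{2j}}{(2j)!}\Biggr),
\]
a formula obtained by taking the logarithm of the product \eqref{Th}. In view of \eqref{lamv}, this proves the existence and the form of the expansion.

To find the first correction, put $v=0$ and use \eqref{sn}. The substitution $k\to-1-k$ preserves $k(k+1)$ and changes the sign of $(-1)^k$, so the first term of \eqref{sn} alone contributes nothing. Therefore
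\[
\Theta_n(0)=\frac{\gamma''(n)}{12}\sum_{k=-\infty}^\infty(-1)^kk(k+1)(2k+1)\,q^{2k(k+1)}+O(n^{-4}).
\]
Differentiating Jacobi's identity
\[
\sum_{k=-\infty}^\infty(-1)^k(2k+1)\,q^{2k(k+1)}=2(q^4;q^4)_\infty^3
\]
with respect to $q$, we see that the preceding sum equals $-12L_1(q^4)\,\Theta'(0)$. Hence
\[
v_n=\gamma''(n)L_1(q^4)+O(n^{-4})=-\frac{3L_1(q^4)}{2n^3}+O(n^{-4}).
\]
On the other hand, \eqref{Zn} gives
\[
\frac{Z_n}{Z_{n-1}}=1-\frac{21L_1(q^2)}{16\,n^3}+O(n^{-4}).
\]
Substitution of the last two formulas in \eqref{lamv} gives \eqref{main2}.
\end{proof}

\begin{remark}
The $L_{2j-1}$ are Eisenstein series without their constant terms, so all the coefficients are quasimodular forms. Wang and Zhang \cite{WZ} found an expansion of this kind for the zeros of $\sum q^{n(n-1)/2}z^n/n!$, also by comparison with a theta function.
\end{remark}

\section{Thin Ellipses}

Throughout this section
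\[
\varepsilon=\frac ba=\frac{1-q}{1+q},\qquad \ell=\log\frac1\varepsilon .
\]
We begin with an upper bound that holds for every ellipse.

\begin{lemma}
If $\theta=\arcsin\varepsilon$, then
\begin{equation}\label{upper}
\lambda_1\le\max_{x\ge0}\ e^{-\theta x}\tanh\frac{\pi x}4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K_{mn}=\int p_mp_n\,e^{\theta x}w\,dx$. From \eqref{gen} and the integral $\int e^{\alpha x}w\,dx=1/\cos\alpha$, valid for $|\alpha|<\pi/2$, we find for small $s$ and $t$
\[
\sum_{m,n=0}^\infty K_{mn}\,s^mt^n=\frac1{(1-st)\cos\theta-(s+t)\sin\theta}.
\]
Consequently,
\[
\sum_{n=0}^\infty K_{mn}\,t^n=\frac{(\sin\theta+t\cos\theta)^m}{(\cos\theta-t\sin\theta)^{m+1}},\qquad |t|<\cot\theta,
\]
and all $K_{mn}$ are nonnegative. Since $\cos\theta=2q^{1/2}/(1+q)$, the value $t=q^{1/2}$ is admissible, and the right side then equals $q^{-(m+1)/2}$. So the nonnegative symmetric matrix $q^{(m+n+1)/2}K_{mn}$ has all its row sums equal to one. By Schur's test it is a contraction.

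Denote the right side of \eqref{upper} by $M$; then $\tau(x)\le Me^{\theta x}$ for all real $x$. For a real polynomial $\psi$ and $f=q^{N/2}\psi$ we obtain
\[
(T\psi,\psi)=\int f^2\tau w\,dx\le M\int f^2e^{\theta x}w\,dx\le M\|\psi\|^2 .
\]
Polynomials are dense, so $\lambda_1\le M$.
\end{proof}

\begin{theorem}\label{thin}
For each fixed $n$, formula \eqref{main3} holds as $q\to1^-$, that is,
\[
\lambda_n=1-\frac2\pi\,\varepsilon\ell+O\bigl(\varepsilon\ell^{1/2}\bigr).
\]
\end{theorem}

\begin{proof}
Let $x_1=(2/\pi)(\ell-\log\ell)$. For $0\le x\le x_1$ we have $\tau(x)\le1-e^{-\pi x_1/2}=1-\varepsilon\ell$, while for $x\ge x_1$ we have $e^{-\theta x}\le e^{-\varepsilon x_1}$. Thus \eqref{upper} gives
\[
\lambda_n\le\lambda_1\le1-\frac2\pi\,\varepsilon\ell+O(\varepsilon\log\ell).
\]

For the lower bound, note that $0\le I-H\le2$, and therefore
\[
\bigl\|(I-H)^{1/2}q^{N/2}\psi\bigr\|^2\le2\bigl((I-H)\psi,\psi\bigr)+4\bigl\|(I-q^{N/2})\psi\bigr\|^2 .
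\]
Using also $1-q^y\le y\log q^{-1}$, we get for $\psi\in\mathcal E$
\begin{align}\label{ray}
(T\psi,\psi)\ge\|\psi\|^2&-(\log q^{-1})\,(N\psi,\psi)\\
&-2\bigl((I-H)\psi,\psi\bigr)-(\log q^{-1})^2\,\|N\psi\|^2 .\notag
\end{align}
Put $\sigma=\ell^{1/4}$ and $x_0=2\ell/\pi+\pi\sigma^2/4$, and consider the functions
\[
\psi(x)=\sigma^{-1/2}e^{\pi x/4}\varphi(u),\qquad x=x_0+\sigma u,
\]
where $\varphi(u)$ is $e^{-u^2/2}$ times a real polynomial of degree less than $n$. They form an $n$-dimensional subspace of $\mathcal E$. We normalize by $\int\varphi^2du=1$; by compactness, the estimates below are uniform in such $\varphi$.

Since $\varphi^2=O(e^{-u^2/2})$,
\[
\int\varphi(u)^2e^{-\pi x/2}\,du=O\left(e^{-\pi x_0/2+\pi^2\sigma^2/8}\right)=O(\varepsilon).
\]
The inequalities $1-e^{-\pi x/2}\le e^{\pi x/2}w(x)\le1$ and $1-\tau(x)\le2e^{-\pi x/2}$ then give
\[
\|\psi\|^2=1+O(\varepsilon),\qquad \bigl((I-H)\psi,\psi\bigr)=O(\varepsilon).
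\]
Next, $\int|\varphi(u+iy)|^2du$ is a smooth even function of $y$, so it equals $1+O(y^2)$. Also $x/(1-e^{-\pi x})\le|x|+1$. By \eqref{Nform},
\begin{align*}
(N\psi,\psi)&=\frac12\int\left|\varphi(u+i/\sigma)\right|^2\frac x{1-e^{-\pi x}}\,du\\
&\le\frac{x_0}2+O\left(x_0\sigma^{-2}+\sigma\right)=\frac\ell\pi+O\bigl(\ell^{1/2}\bigr).
\end{align*}
Finally, \eqref{D} shows that
\[
\|N\psi\|^2\le\frac14\int(1+x^2)\left|\varphi(u+2i/\sigma)\right|^2du=O(\ell^2).
\]
We substitute these estimates, together with $\log q^{-1}=2\varepsilon+O(\varepsilon^3)$, in \eqref{ray}. On our subspace the Rayleigh quotient of $T$ is then at least $1-2\varepsilon\ell/\pi-O(\varepsilon\ell^{1/2})$. The max-min principle gives the same bound for $\lambda_n$.
\end{proof}

\section{Norm of the Cauchy Singular Integral}

In an eigenbasis of $T$ the matrices \eqref{block} split into blocks of order two. This gives the familiar relations
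\begin{equation}\label{norms}
\|A\|=\lambda_1,\qquad\|C\|=\sqrt{1+\lambda_1^2},\qquad\|S\|=\lambda_1+\sqrt{1+\lambda_1^2}.
\end{equation}
Theorems \ref{mono}, \ref{char}, and \ref{thin}, with Remark \ref{small}, now answer the question about the norm.

\begin{theorem}
The norms of $C$ and $S$ on an ellipse are given by \eqref{norms}, where $\lambda_1^{-2}$ is the smallest zero of the series \eqref{F}. They are real analytic and strictly increasing in $q$, and their ranges for $0<q<1$ are exactly
\[
1<\|C\|<\sqrt2,\qquad 1<\|S\|<1+\sqrt2 .
\]
As $b/a\to0$,
\begin{equation}
\|S\|=1+\sqrt2-\frac{2+\sqrt2}\pi\ \frac ba\log\frac ab+O\left(\frac ba\sqrt{\log\frac ab}\,\right).
\end{equation}
\end{theorem}

\begin{remark}
Since $\lambda_1/q$ increases to $1$, we recover the bound $\lambda_1\le q$ of \cite{FKS}. That bound has the correct limit as $q\to1$, but it misses the logarithm in \eqref{main3}. The bound \eqref{upper} has both the correct limit and the correct leading correction.
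\end{remark}

\end{document}
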